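\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\val}{val}
\newcommand{\term}[1]{\textbf{\textsf{#1}}}

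\begin{document}

\begin{center}
{\LARGE\sffamily\bfseries Locality for singular stochastic PDEs\\[2pt] by a shift of the jet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}

\begin{center}
\begin{minipage}{0.8\textwidth}
\small \term{Abstract.} We give a short proof of the theorem of Bailleul and Bruned that identifies the renormalized equation of a spacetime dependent strong preparation map. A substitution commuting with the preparation map moves the values of the model into the polynomial part of the solution, and the counterterms are then read off as coefficients. The proof needs neither a morphism property of the elementary differentials nor the Fa\`a di Bruno formula.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Let $x=(x_0,x_1,\dots,x_d)$ range over $\bbR\times\mathbf{T}^d$, and let $\mcL^1,\dots,\mcL^{p_0}$ be second order elliptic operators in the space variables, with smooth coefficients that need not be constant. This note is about subcritical systems
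\begin{equation}\label{EqSPDE}
(\partial_{x_0}-\mcL^p)u_p=f_p(u)\xi+g_p(x,u,\nabla u)\qquad(1\le p\le p_0)
\end{equation}
with a given initial condition $u(0)$. Here $u_p$ is $\bbR^{d_p}$-valued, the nonlinearities are smooth, and $f_p(u)\xi=\sum_{l=1}^{l_0}f_p^l(u)\xi_l$.

Regularity structures \cite{Hai14,BHZ} lift \eqref{EqSPDE} to an equation for a modelled distribution, which depends on a model. A preparation map \cite{Br18} prescribes at each point how products are corrected, and so builds a renormalized model from a continuous noise. Bailleul and Bruned found the PDE that this model solves \cite[Theorem 1.1]{BB}. The terms in their statement are defined in Sections \ref{SecTrees} and \ref{SecPrep}.

\begin{theorem}\label{ThmMain}
Let $\xi$ be continuous and set $\xi_0=1$. Let $R$ be a strong preparation map, possibly depending on the spacetime point, with admissible model $\mathsf{M}^R$. Let $\su^R$ solve the lift of \eqref{EqSPDE} for this model, with initial condition $u(0)$. Then the reconstruction $u$ of $\su^R$ solves
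\begin{equation}\label{EqRenormalized}
(\partial_{x_0}-\mcL^p)u_p=f_p(u)\xi+g_p(x,u,\nabla u)+\sum_{l=0}^{l_0}\Upsilon_p\big((R(x)^*-\mathrm{Id})\zeta_l\big)(x,u,\nabla u)\,\xi_l
\end{equation}
for $1\le p\le p_0$, where the $\Upsilon_p$ are the elementary differentials \eqref{EqUpsilon}.
\end{theorem}

The first general result of this kind is due to Bruned, Chandra, Chevyrev and Hairer \cite{BCCH}, who used extended decorations and pre-Lie morphisms; see also \cite{BH}. The proof in \cite{BB} is much shorter, and is the shortest we know of. It has been adapted to other settings in \cite{BHK,BGN,HS,Br23,BMo}. Its core is a morphism property of $\Upsilon$ for a product $\star$ on trees. That property is derived from a freeness theorem, the associativity of $\star$ and a commutation formula for derivatives. It is then combined with the coherence lemma of \cite{BCCH}, and the resulting series is resummed by the Fa\`a di Bruno formula.

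We avoid the morphism property and the resummation altogether, and we obtain coherence from the chain rule. The idea can be seen on a Wick cube. Let $R$ act on polynomials in a symbol $Y$ by $Y^2\mapsto Y^2-c$ and $Y^3\mapsto Y^3-3cY$. Suppose that at the point $x$ the solution has the expansion $z+Y$ and that $Y$ has the value $y$, so $u(x)=z+y$. Since $R$ commutes with the substitution $Y\mapsto Y+y$,
\[
R\big((z+Y)^3\big)\big|_{Y=y}=R\big((u(x)+Y)^3\big)\big|_{Y=0}=u(x)^3-3c\,u(x).
\]
The substitution has turned an evaluation into the extraction of one coefficient, and has replaced $z$ by the true value $u(x)$.

The same happens in general. A strong preparation map commutes with a family of substitutions that we call shifts. Shifts preserve the algebraic equation satisfied by the expansion of the solution (Lemma \ref{LemInvariance}). One of them turns evaluation at $x$ into the extraction of the coefficients of the noise symbols (Lemma \ref{LemChoice}). The theorem follows in a few lines in Section \ref{SecProof}. The only results we quote are three general facts about modelled distributions, stated in Section \ref{SubsecModel}. The theorem presupposes that $\mathsf{M}^R$ is a model, and we check this separately in Section \ref{SecModel}.

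\medskip

\noindent\textbf{Notations --} {\it The letters $\sigma,\tau,\mu,\nu$ denote trees. The canonical basis of $\bbN^{1+d}$ is $(\epsilon_0,\dots,\epsilon_d)$, and $|k|=2k_0+k_1+\dots+k_d$. A label is a pair $a=(p,q)$ with $1\le p\le p_0$ and $q\in\bbN^{1+d}$. We write $a\pm m=(p,q\pm m)$, $a_j=(p_j,q_j)$ and $\I_p=\I_{(p,0)}$.}

\section{Decorated trees and formal solutions}\label{SecTrees}

We compute the adjoint of grafting, then the coefficients of a solution of the algebraic form of \eqref{EqSPDE}. No model or preparation map appears in this section.

\subsection{Grafting and cutting}
Decorated trees are the commutative monomials defined inductively by
\begin{equation}\label{EqTree}
\tau=X^k\zeta_l\prod_{j=1}^n\I_{a_j}(\tau_j),\qquad k\in\bbN^{1+d},\quad 0\le l\le l_0,\quad n\geq 0,
\end{equation}
where $\zeta_0=\one$ and the \emph{branches} $\tau_j$ are trees. We call the symbols $\I_a$ \emph{edges}, and the trees $\I_a(\mu)$ \emph{planted}. The span $T$ of all trees is the space of polynomials in the $X_i$ and the planted trees, with coefficients in the span of the $\zeta_l$. Two trees can be multiplied if one of them has $l=0$. The words multiplicative and derivation refer to this product, and the word polynomial refers from now on to polynomials in $X$. Given $\deg\zeta_0=0$ and $\deg\zeta_l<0$ for $l\ge1$, set
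\[
\deg\tau=|k|+\deg\zeta_l+\sum_j\big(\deg\tau_j+2-|q_j|\big).
\]

If the distinct planted factors $\I_{a_j}(\tau_j)$ of $\tau$ have multiplicities $\beta_j$, its symmetry factor is $S(\tau)=k!\prod_jS(\tau_j)^{\beta_j}\beta_j!$. The inner product is $\la\sigma,\tau\ra=S(\tau)1_{\sigma=\tau}$. The adjoint of a linear map $L$ is the formal sum $L^*\sigma=\sum_\tau\la\sigma,L\tau\ra\tau/S(\tau)$. Let $\delta_{a,\mu}$ be the derivation that kills the $X_i$ and the $\zeta_l$ and satisfies
\[
\delta_{a,\mu}\I_b(\tau)=1_{a=b}\la\mu,\tau\ra;
\]
it depends linearly on $\mu$. The formula for $S$ says exactly that
\begin{equation}\label{EqAdjoints}
\text{multiplication by $X_i$ and by $\I_a(\mu)$ have adjoints $\partial_{X_i}$ and $\delta_{a,\mu}$.}
\end{equation}

For $a=(p,q)$, the grafting \cite{BCCH,BM} of $\mu$ on the tree \eqref{EqTree} is
\[
\mu\curvearrowright_a\tau=\sum_{m\le q}\binom km X^{k-m}\zeta_l\,\I_{a-m}(\mu)\prod_j\I_{a_j}(\tau_j)+\sum_iX^k\zeta_l\,\I_{a_i}(\mu\curvearrowright_a\tau_i)\prod_{j\ne i}\I_{a_j}(\tau_j).
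\]
We call the adjoint $C_{a,\mu}$ of $\tau\mapsto\mu\curvearrowright_a\tau$ a \emph{cut}.

\begin{lemma}\label{LemCut}
The cut $C=C_{a,\mu}$ is the derivation of $T$ that kills the $X_i$ and the $\zeta_l$ and satisfies
\begin{equation}\label{EqCut}
C\,\I_{(p',q')}(\tau)=\I_{(p',q')}(C\tau)+1_{p=p'}\la\mu,\tau\ra\,\partial_X^{q'}\frac{X^q}{q!}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G$ for the grafting map. Its definition, and the adjoint of that definition computed with \eqref{EqAdjoints}, read
\[
G=\sum_{m\le q}\I_{a-m}(\mu)\frac{\partial_X^m}{m!}+\sum_{b,\nu}\frac{\I_b(G\nu)}{S(\nu)}\,\delta_{b,\nu},
\qquad
C=\sum_{m\le q}\frac{X^m}{m!}\,\delta_{a-m,\mu}+\sum_{b,\nu}\frac{\I_b(\nu)}{S(\nu)}\,\delta_{b,G\nu}.
\]
Only finitely many terms act on a given tree. The second operator is of first order, so it is a derivation. Apply it to $\I_{(p',q')}(\tau)$ and use $\sum_\nu\la G\nu,\tau\ra\nu/S(\nu)=C\tau$ to get \eqref{EqCut}.
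\end{proof}

By induction from \eqref{EqCut}, the cut $C_{a,\mu}$ removes as many edges as $\I_a(\mu)$ has, and it adds $-\deg\I_a(\mu)$ to the degree.

\subsection{Formal solutions}
Set $F_p^0=g_p$ and $F^l_p=f^l_p$ for $l\geq1$. We view these as functions of the \emph{jet} $z=(x,(z_a)_a)$, where $z_{(p,q)}\in\bbR^{d_p}$ stands for $\partial^qu_p(x)$. Let $D_a$ be the derivative in $z_a$, and let $\partial^{\epsilon_i}=\partial_{x_i}+\sum_az_{a+\epsilon_i}D_a$ be the total derivatives. For the tree \eqref{EqTree} set
\begin{equation}\label{EqUpsilon}
\Upsilon_p(\tau)=\big\{\partial^kD_{a_1}\cdots D_{a_n}F^l_p\big\}\prod_{j=1}^n\Upsilon_{p_j}(\tau_j),
\end{equation}
and extend $\Upsilon_p$ linearly. The braces enclose an $n$-linear map, which is applied to the vectors $\Upsilon_{p_j}(\tau_j)$.

Let $\widehat T$ be the space of series of trees with finitely many terms below each degree. Let $\val w$ be the lowest degree occurring in $w$; for a tuple, take the minimum. The space $\widehat T$ is complete for the ultrametric $e^{-\val(w-w')}$. The product extends to it by continuity, and so does any linear map that lowers degrees by a bounded amount.

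Fix a point $x$ and real numbers $r_p$. Let $\mcS$ be the closed subspace of tuples $\su=(\su_p)_p$ of the form
\[
\su_p=P_p+\I_p(w_p),\qquad \val w_p\ge r_p-2,
\]
where $P_p$ is a power series in $X$ and all coefficients lie in $\bbR^{d_p}$. For $a=(p,q)$ put $\su_a=\partial_X^qP_p+\I_a(w_p)$. The \emph{jet of $\su$} is given by $z_a=\la\one,\su_a\ra$.

Let $H$ be a smooth function of $x$ and finitely many $z_a$, polynomial in those $z_{(p,q)}$ for which $r_p\le|q|$. Define $\widehat H(\su)$ as the Taylor series of $H$ at the jet of $\su$, with increments $X$ and $\su_a-z_a\one$. It converges because $\val(\su_a-z_a\one)>0$ when $r_p>|q|$. The lifted nonlinearity is
\[
\sF_p(\su)=\sum_{l=0}^{l_0}\widehat{F^l_p}(\su)\,\zeta_l.
\]
\emph{Subcriticality} means that the $r_p$ and some $\kappa\in[1,2)$ can be chosen so that every $F_p^l$ has the above form and, for all $\su,\su'\in\mcS$,
\begin{equation}\label{EqSubcritical}
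\val\sF_p(\su)\ge r_p-2,\qquad \val\big(\sF(\su)-\sF(\su')\big)\ge\val(\su-\su')-\kappa.
\end{equation}
This is the power counting by which the nonlinearity loses less regularity than the two degrees gained by integration. It is implicit in \cite{BB}, where it is needed to pose the lifted equation. For example, let the $g_p$ be at most quadratic in $\nabla u$ and let all noises have degree at least $-\kappa>-2$. Then \eqref{EqSubcritical} holds with $r_p=2-\kappa$, because $\val\su_p\ge0$ and $\val\su_{(p,q)}\ge1-\kappa$ for $|q|=1$.

\begin{definition}
An element $\su\in\mcS$ is a \term{formal solution} at $x$ if $\val(w_p-\sF_p(\su))>\kappa-2$ for all $p$.
\end{definition}

\begin{lemma}\label{LemCoherence}
Let $\su$ be a formal solution at $x$, and let $z$ be any jet over $x$ such that $z_{(p,q)}=\la\one,\su_{(p,q)}\ra$ whenever $|q|\le1$. Then
\[
\la\tau,\sF_p(\su)\ra=\Upsilon_p(\tau)(z)\qquad\text{for every tree $\tau$ with }\deg\tau\le0.
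\]
\end{lemma}

\begin{proof}
Let $P^z_p=\sum_kz_{(p,k)}X^k/k!$. By \eqref{EqSubcritical}, the map $\Phi(\su')_p=P_p^z+\I_p(\sF_p(\su'))$ is a contraction of $\mcS$. Let $\sU$ be its fixed point. The hypotheses give $\val(\Phi(\su)-\su)>\kappa$. Iterating $\Phi$ from $\su$, we get $\val(\sU-\su)>\kappa$, hence $\val(\sF(\sU)-\sF(\su))>0$. We may therefore replace $\su$ by $\sU$.

For $a=(p,q)$ we have $\delta_{a,\mu}\sU_b=1_{a=b}\la\mu,\sF_p(\sU)\ra$, a constant. So \eqref{EqAdjoints} and the chain rule give, for any tree \eqref{EqTree},
\[
\la\tau,\sF_p(\sU)\ra=\Big\la X^k,\prod_j\delta_{a_j,\tau_j}\widehat{F_p^l}(\sU)\Big\ra=\big\la X^k,\widehat H(\sU)\big\ra\prod_j\la\tau_j,\sF_{p_j}(\sU)\ra,
\]
with $H=D_{a_1}\cdots D_{a_n}F^l_p$. Setting the planted trees to zero in $\widehat H(\sU)$ leaves $\widehat H(P^z)$. This is the Taylor series at $x$ of $H$ evaluated along a function with jet $z$, so $\la X^k,\widehat H(\sU)\ra=\partial^kH(z)$. We have found the recursion \eqref{EqUpsilon}.
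\end{proof}

The fixed point $\sU$ exists for every $z$ and is a formal solution. The lemma therefore also shows that $\Upsilon_p(\tau)$ depends only on $(x,u,\nabla u)$ when $\deg\tau\le0$, and that only finitely many of these functions are nonzero at a given jet.

\section{Preparation maps, shifts and models}\label{SecPrep}

We first introduce the shifts and prove the two properties that we need. We then recall the model and the lifted equation.

\subsection{Strong preparation maps and shifts}
The structure group consists of the multiplicative maps $\Gamma$ that fix the $\zeta_l$, translate $X$, and satisfy
\begin{equation}\label{EqSubstitution}
\Gamma\,\I_{(p,q)}(\tau)=\I_{(p,q)}(\Gamma\tau)+\partial_X^qP_{p,\tau}\qquad\text{for all }p,q,\tau,
\end{equation}
for some polynomials $P_{p,\tau}$ whose monomials have degree less than $\deg\I_p(\tau)$. These are the maps written $(\mathrm{Id}\otimes\mathsf{g})\Delta$ in \cite{BB}.

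\begin{definition}[\cite{Br18,BB}]
A \term{preparation map} is a family of linear maps $R(x):T\to T$ such that
\begin{enumerate}
\item[(a)] $R(x)\tau=\tau+\sum_i\lambda_i(x)\tau_i$, a finite sum with bounded continuous $\lambda_i$, where $\deg\tau_i\ge\deg\tau$ and $\tau_i$ has fewer noises than $\tau$;
\item[(b)] $R(x)$ fixes polynomials and planted trees;
\item[(c)] $R(x)$ commutes with the structure group.
\end{enumerate}
It is \term{strong} if $R(x)^*(\sigma\star\tau)=\sigma\star R(x)^*\tau$ for all $\sigma,\tau$ and $x$.
\end{definition}

We use the product $\star$ of \cite{BM,BB} only for planted $\sigma$, where by definition $\I_a(\mu)\star\tau=\mu\curvearrowright_a\tau$. Taking adjoints, a strong preparation map satisfies
\begin{equation}\label{EqCommute}
R(x)\,C_{a,\mu}=C_{a,\mu}\,R(x).
\end{equation}
Cuts remove edges, so their exponentials are finite sums on each tree.

\begin{definition}
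A \term{shift} is a finite composition of maps $\exp(c\,C_{a,\mu})$ with $c\in\bbR$ and $\deg\I_a(\mu)\le0$.
\end{definition}

A shift $\Gamma$ has the following properties.
\begin{enumerate}
\item[(i)] It is multiplicative and fixes the $X_i$ and the $\zeta_l$.
\item[(ii)] It does not lower degrees.
\item[(iii)] It satisfies \eqref{EqSubstitution} for some polynomials $P_{p,\tau}$.
\item[(iv)] It commutes with $R(x)$ if $R$ is strong.
\end{enumerate}
Indeed, these hold for one exponential by Lemma \ref{LemCut} and \eqref{EqCommute}, and they are stable under composition. By (ii), the monomials of $P_{p,\tau}$ now have degree at least $\deg\I_p(\tau)$. Shifts thus add exactly the kind of monomial that the structure group leaves out.

\begin{lemma}\label{LemInvariance}
If $\su$ is a formal solution at $x$ and $\Gamma$ is a shift, then $\Gamma\su$ is a formal solution at $x$, with $(\Gamma\su)_a=\Gamma(\su_a)$ and $\sF(\Gamma\su)=\Gamma\sF(\su)$.
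\end{lemma}

\begin{proof}
By (ii) and (iii), $\Gamma\su_p$ is the sum of a power series and $\I_p(\Gamma w_p)$, the tuple $\Gamma\su$ lies in $\mcS$, and $(\Gamma\su)_a=\Gamma(\su_a)$. If $r_p>|q|$ then $\val(\su_a-z_a\one)>0$, so $\Gamma$ does not change the constant term of $\su_a$. The centre of the Taylor series defining $\sF$ therefore moves only in variables in which the $F^l_p$ are polynomial, and there the centre is immaterial. Hence (i) gives $\sF(\Gamma\su)=\Gamma\sF(\su)$. Finally, $\Gamma w_p-\sF_p(\Gamma\su)=\Gamma(w_p-\sF_p(\su))$ has valuation greater than $\kappa-2$ by (ii).
\end{proof}

\begin{lemma}\label{LemChoice}
Let $\chi:T\to\bbR$ be linear and multiplicative, with $\chi(\one)=1$. Assume that it vanishes on the $X_i$ and on planted trees of positive degree. For every finite set $E\subset T$ there is a shift $\Gamma$ such that
\[
\chi(w)=\sum_{l=0}^{l_0}\chi(\zeta_l)\,\la\zeta_l,\Gamma w\ra\qquad(w\in E).
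\]
\end{lemma}

\begin{proof}
For any shift, both sides are multiplicative in $w$, and they agree on the $X_i$ and the $\zeta_l$. On a planted tree $\sigma$ the right hand side is $\la\one,\Gamma\sigma\ra$ by (iii), and this vanishes if $\deg\sigma>0$ by (ii). It remains to arrange that $\la\one,\Gamma\sigma_j\ra=\chi(\sigma_j)$ for finitely many distinct planted trees $\sigma_j=\I_{a_j}(\mu_j)$ of non-positive degree. List them by non-decreasing number of edges.

Suppose that $\Gamma$ works for all $j<n$, starting from $\Gamma=\mathrm{Id}$ for $n=1$. Let $C=C_{a_n,\mu_n}$. For $j\le n$, the tree $\mu_j$ has fewer edges than $\sigma_n$, so $C\mu_j=0$. By \eqref{EqCut}, $C\sigma_j$ is then a polynomial with constant term $S(\mu_n)1_{j=n}$. Hence
\[
\la\one,\Gamma e^{cC}\sigma_j\ra=\la\one,\Gamma\sigma_j\ra+c\,S(\mu_n)1_{j=n}\qquad(j\le n),
\]
and for a suitable $c$ the shift $\Gamma e^{cC}$ works for all $j\le n$.
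\end{proof}

\subsection{The model and the lifted equation}\label{SubsecModel}
Let $K^p$ be the singular part of the Green operator of $\partial_{x_0}-\mcL^p$. The model lives on the span $\mcT\subset T$ of the trees attached to the system. This space contains the factors and the branches of its trees, and it is stable under the $R(x)$ and the structure group. Following \cite{Br18,BB}, the model $\mathsf{M}^R$ is defined by
\begin{equation}\label{EqModel}
(\Pi_x\tau)(y)=\big(\Pi^\times_x(R(y)\tau)\big)(y).
\end{equation}
Here $\Pi_x^\times$ is multiplicative, sends $X_i$ to $y\mapsto y_i-x_i$ and $\zeta_l$ to $\xi_l$, and satisfies
\begin{equation}\label{EqPlanted}
\Pi_x^\times\I_{(p,q)}(\tau)=\partial^q\big(K^p\Pi_x\tau-\Pi^\times_xJ_{x,p}\tau\big),\qquad
J_{x,p}\tau=\sum_{|k|<\deg\tau+2}\frac{X^k}{k!}(\partial^kK^p\Pi_x\tau)(x).
\end{equation}
Set $\chi_x(\tau)=(\Pi^\times_x\tau)(x)$. Extend $\chi_x$ multiplicatively to $T$ by giving it the value $0$ on planted trees outside $\mcT$. By \eqref{EqPlanted} it satisfies the hypotheses of Lemma \ref{LemChoice}, with $\chi_x(\zeta_l)=\xi_l(x)$.

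Let $\mcQ_\gamma$ be the projection on degrees less than $\gamma$. The lift of \eqref{EqSPDE} is the equation
\begin{equation}\label{EqLift}
\su^R_p=\mcQ_\gamma\mcK_p\sv_p+\mathcal{P}_pu_p(0),\qquad \sv_p(x)=\mcQ_\eta\sF_p(\su^R(x)),
\end{equation}
for an $\mcS$-valued modelled distribution $\su^R$ of regularity $\gamma$, on some interval of positive times. The operator $\mcK_p$ lifts the Green operator, and $\mathcal{P}_pu_p(0)$ is the Taylor lift of the free evolution. We allow any $\eta>0$ with $\gamma-2\le\eta\le\gamma-\kappa$; the choice in \cite{BB} is $\eta=\gamma-2$. Positivity of $\eta$ is what gives $\sv_p$ a unique reconstruction. Note that $\gamma>\kappa\geq1$.

We quote three facts, valid for any continuous admissible model with reconstruction operator $\mcR$. They are Remark 3.15, Proposition 5.28 and Theorem 5.12 of \cite{Hai14}; see also \cite{Hos} for variable coefficients.
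\begin{enumerate}
\item[(F1)] If $\mathsf{w}$ has positive regularity, then $(\mcR\mathsf{w})(x)=(\Pi_x\mathsf{w}(x))(x)$.
\item[(F2)] For $|q|<\gamma$, the modelled distribution $\su^R_{(p,q)}$ has regularity $\gamma-|q|$ and reconstruction $\partial^q\mcR\su^R_p$.
\item[(F3)] $(\mcK_p\sv_p)(x)-\I_p(\sv_p(x))$ is a polynomial, and $\mcR\mcK_p\sv_p=(\partial_{x_0}-\mcL^p)^{-1}\mcR\sv_p$.
\end{enumerate}

\section{A short proof of the renormalized equation}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By \eqref{EqLift} and (F3), the function $u_p$ solves $(\partial_{x_0}-\mcL^p)u_p=\mcR\sv_p$ with initial condition $u_p(0)$. Fix a point $x$ at a positive time, and write $\su,\sv,R,\chi$ for $\su^R(x),\sv(x),R(x),\chi_x$. By (F3) again, $\su$ has $w_p=\mcQ_{\gamma-2}\sF_p(\su)$, so it is a formal solution at $x$.

Lemma \ref{LemChoice} provides a shift $\Gamma$ adapted to $\chi$ and to the components of the $R\sv_p$ and of the $\su_{(p,q)}$ with $|q|\le1$. By Lemma \ref{LemInvariance}, $\Gamma\su$ is a formal solution. Its jet agrees with that of $u$ to first order. Indeed, for $a=(p,q)$ with $|q|\le1$, the map $R$ fixes $\su_a$, so (F1) and (F2) give
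\[
\la\one,(\Gamma\su)_a\ra=\chi(\su_a)=(\Pi_x\su_a)(x)=\partial^qu_p(x).
\]
Next, (F1), \eqref{EqModel} and the commutation of $\Gamma$ with $R$ give
\[
(\mcR\sv_p)(x)=\chi(R\sv_p)=\sum_l\xi_l(x)\,\la\zeta_l,\Gamma R\sv_p\ra=\sum_l\xi_l(x)\,\la R^*\zeta_l,\Gamma\sv_p\ra.
\]
By (a), $R^*\zeta_l$ involves only trees of non-positive degree. Since $\eta>0$ and $\Gamma$ does not lower degrees, $\Gamma\sv_p$ has the same coefficients on these trees as $\Gamma\sF_p(\su)=\sF_p(\Gamma\su)$. Lemma \ref{LemCoherence}, applied to $\Gamma\su$, yields
\[
(\mcR\sv_p)(x)=\sum_{l=0}^{l_0}\Upsilon_p(R^*\zeta_l)\big(x,u(x),\nabla u(x)\big)\,\xi_l(x).
\]
As $\Upsilon_p(\zeta_l)=F^l_p$, this is the right hand side of \eqref{EqRenormalized}.
\end{proof}

\noindent\term{Remarks -- 1.} {\it Strongness entered only through \eqref{EqCommute}, and only for $\deg\I_a(\mu)\le0$. The theorem therefore holds for every preparation map that commutes with these cuts. If $\mcT$ contains no planted tree of non-positive degree, one can take $\Gamma=\mathrm{Id}$, and the theorem holds for every preparation map.}

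\smallskip

\noindent\term{2.} {\it Several ingredients come from earlier work. The factorization of the reconstruction through the multiplicative functional $\chi_x$ is the starting point of \cite{BB}. Lemma \ref{LemCoherence} is a form of the coherence lemma \cite[Lemma 3.21]{BCCH}. Lemma \ref{LemCut} is the one-branch case of the duality between grafting and cutting in \cite{BM}. Lemma \ref{LemInvariance} is close to the composition law for B-series \cite{HW}, which was extended to regularity structures in \cite{Br23}. That recentering acts on the solution by adding polynomials, and that counterterms should be compatible with this action, is a guiding idea of the multi-index approach \cite{LOT,BL}. What we believe to be new is the use of a shift along the trees of non-positive degree to reduce $\chi_x$ to the extraction of coefficients. It replaces the computation of $R\sv_p$, which is where the work lies in \cite{BB}.}

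\section{The model in a non-translation invariant setting}\label{SecModel}

The statement of Theorem \ref{ThmMain} presupposes that \eqref{EqModel} defines a model. This is proved in \cite{Br18} for constant $R$ and in \cite[Section 5.2]{BB} in general. We include a proof along known lines, so that no result of \cite{BB} has to be quoted.

We work with periodic functions on $\bbR^{1+d}$, and write $\|\cdot\|$ for the parabolic distance and $B(x,\lambda)$ for its balls. We make the usual assumptions, as in \cite[Section 5]{Hai14}. Each $K^p$ maps $C^\infty$ continuously to itself. Its kernel is a sum $\sum_{n\ge0}K^p_n(y,y')$ of smooth terms supported in $\|y-y'\|\le2^{-n}$, with $|\partial_y^kK_n^p|\lesssim2^{n(d+|k|)}$. The space $\mcT$ is finite dimensional below each degree, its edges have $|q|\le1$, and its trees have non-integer degree if they contain a noise. Section \ref{SecProof} does not depend on this way of describing the kernels.

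\begin{proposition}
For a continuous noise and any preparation map, the formulas \eqref{EqModel} and \eqref{EqPlanted} define a continuous admissible model.
\end{proposition}

\begin{proof}
We argue by induction on the number of noises, then on the number of edges. The branches of $\tau$ and the trees in $R(y)\tau-\tau$ come before $\tau$ in this order. All bounds are locally uniform in $x$ and hold for bounded $\lambda>0$.

\smallskip

\textbf{1.} \emph{The functions $\Pi^\times_x\tau$ and $\Pi_x\tau$ are continuous, and are $O(\lambda^{\deg\tau})$ on $B(x,\lambda)$.} This holds for the $X_i$ and the $\zeta_l$. It is stable under products, and it passes from $\Pi_x^\times$ to $\Pi_x$ by (a). It remains to go from $h=\Pi_x\tau$, with $\deg\tau=\alpha$, to the function \eqref{EqPlanted}. If $\tau$ has no noise then $h$ is smooth, by (a), and the claim is Taylor's formula. Otherwise $\alpha$ is not an integer, and
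\[
|\partial^kK^p_nh|\lesssim2^{n(|k|-2)}\max(\lambda,2^{-n})^\alpha\quad\text{on }B(x,\lambda).
\]
So $\sum_n\partial^qK_n^ph$ converges locally uniformly, and $\sum_n\partial^kK^p_nh(x)$ converges for $|k|<\alpha+2$. Split \eqref{EqPlanted} into a sum over $n$. For $2^{-n}\le\lambda$, bound $\partial^qK^p_nh$ and its Taylor terms separately. This gives $2^{n(|q|-2)}\lambda^\alpha$ and terms $\lambda^{|k|-|q|}2^{n(|k|-2-\alpha)}$ with $|k|<\alpha+2$. For $2^{-n}>\lambda$, Taylor's formula bounds the remainder by finitely many terms of the latter form with $|k|>\alpha+2$. All these geometric sums are $O(\lambda^{\alpha+2-|q|})$, as required.

\smallskip

\textbf{2.} \emph{Algebraic identities.} Define $\Gamma_{xy}$ in the structure group by $\Gamma_{xy}X=X+x-y$ and, inductively, by
\[
P_{p,\tau}=J_{x,p}\Gamma_{xy}\tau-\Gamma_{xy}J_{y,p}\tau\qquad(\tau\in\mcT),
\]
with $P_{p,\tau}=0$ for the other trees. For $a=(p,q)$ we then have on $\mcT$
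\[
\Gamma_{xy}(\I_a+\partial_X^qJ_{y,p})=(\I_a+\partial_X^qJ_{x,p})\Gamma_{xy},
\]
and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ follows by induction. Formula \eqref{EqPlanted} reads $\Pi_x^\times(\I_a+\partial^q_XJ_{x,p})=\partial^qK^p\Pi_x$. So if $\Pi_x\Gamma_{xy}=\Pi_y$ on the branches of $\tau$, then $\Pi_x^\times\Gamma_{xy}\tau=\Pi_y^\times\tau$. By (c), \eqref{EqModel} and the induction hypothesis, we get $\Pi_x\Gamma_{xy}\tau=\Pi_y\tau$. Admissibility is \eqref{EqPlanted} together with (b).

\smallskip

\textbf{3.} \emph{The component of degree $\beta$ of $\Gamma_{xy}\tau$ is $O(\lambda^{\deg\tau-\beta})$, where $\lambda=\|x-y\|$.} By multiplicativity it suffices to treat $\I_a(\tau)$, assuming the bound for $\tau$. In \eqref{EqSubstitution} the term $\I_a(\Gamma_{xy}\tau)$ satisfies the bound. For the other term, steps 1 and 2 give
\[
\Pi^\times_x\partial_X^qP_{p,\tau}=\Pi_y^\times\I_a(\tau)-\Pi_x^\times\I_a(\Gamma_{xy}\tau)=O(\lambda^{\deg\I_a(\tau)})\quad\text{on }B(x,\lambda).
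\]
By scaling and the equivalence of norms on polynomials of bounded degree, the coefficient of $X^k$ in $\partial_X^qP_{p,\tau}$ is $O(\lambda^{\deg\I_a(\tau)-|k|})$.
\end{proof}

\end{document}
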